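# On the Gersten property of Iwasawa algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper extends the vanishing theorem of Schneider and Venjakob for Iwasawa algebras and shows where such vanishing stops. Let $G$ be a compact $p$-adic Lie group with Iwasawa algebra $\Lambda(G)$. Let $K_n^{(j)}(G)$ be the $n$-th $K$-group of the category of finitely generated $\Lambda(G)$-modules of codimension at least $j$. The analogue of Gersten's conjecture would say that all the natural maps
$$\iota_n^j:K_n^{(j+1)}(G)\longrightarrow K_n^{(j)}(G)$$
are zero. For $\iota_0^1$ this means that every pseudo-null module has zero class in the Grothendieck group of torsion modules.

In [SV1] the vanishing is proved on modules which are finitely generated over $\Lambda(H)$, where $G/H\cong\mathbb Z_p$, and the general problem is left open. Later work ([SV2], [Wit]) turns this result into a splitting of localization sequences and weakens the assumptions on the rings, but retains the finiteness condition over $\Lambda(H)$. If $G$ has torsion there are obstructions coming from Euler characteristics; these are studied modulo $p$ in [AW]. They disappear when $G$ is torsion-free, in which case $\Lambda(G)$ is a regular local ring. Venjakob records in [Ve2] that he knows no pseudo-null module with nonzero class.

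Let $c$ be the dimension of the closed commutator subgroup of $G$. In section 1 we remove the finiteness condition in the range governed by $c$. We show in Prop. 1.3 that $\iota_n^j=0$ for all $n$ if $j>c$. If $G$ is pro-$p$ then also $\iota_n^c=0$ for $n\le2$. In section 2 we show that the bound $j\geq c$ is optimal for every value of $c$, already among uniform groups. In particular Gersten's conjecture fails for regular local Iwasawa algebras.

Those examples do not decide the question about pseudo-null modules, which occupies sections 3 and 4. Our main result is Prop. 4.3: *for every prime $p$ there is a torsion-free pro-$p$ $p$-adic Lie group $G$, having $\mathbb Z_p$ as a quotient, such that the classes of pseudo-null modules generate an uncountable subgroup of the Grothendieck group of torsion $\Lambda(G)$-modules.* We write one element, up to a central unit $r$, as a reduced norm from the Iwasawa algebras of two different subgroups. This gives two torsion modules with the same composition factors modulo pseudo-null modules. The integral logarithm shows that $r$ nevertheless distinguishes their classes.

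For comparison, the degree one statement is known to fail for noncommutative discrete valuation rings (see the example in [Moc]). Counterexamples among ramified commutative regular local rings have recently been given, with finite coefficients in [Fel] and integrally, in higher degrees, in [OAI]. We make no use of these results.

Two cases remain open here. The groups in Prop. 4.3 are virtually abelian, and we do not know whether $\iota_0^1$ vanishes for all $p$-valued groups. For $n\ge3$ we only reduce the vanishing of $\iota_n^c$ to Gersten's conjecture for a commutative discrete valuation ring.

## 0. Notations and reminders

Modules are finitely generated left modules. Let $G$ be a compact $p$-adic Lie group of dimension $d$. The codimension $j(M)$ of a $\Lambda(G)$-module $M$ is the least $i$ with $\operatorname{Ext}^i_{\Lambda(G)}(M,\Lambda(G))\ne0$. The modules with $j(M)\ge j$ form a Serre subcategory $\mathfrak M^j(G)$, and $K_n^{(j)}(G):=K_n(\mathfrak M^j(G))$. The modules in $\mathfrak M^1(G)$ are called torsion, those in $\mathfrak M^2(G)$ pseudo-null.

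The codimension is unchanged by restriction to an open subgroup. For a suitable open subgroup the Iwasawa algebra has a complete filtration whose graded ring is a polynomial ring in $d+1$ variables over $\mathbb F_p$, and $j(M)$ is the codimension of the support of $\operatorname{gr}M$ (cf. [CSS], [Ve1]). Counting multiplicities along this support gives:

(D1) The modules in $\mathfrak M^{d+1}(G)$ are finite.

(D2) For $M$ in $\mathfrak M^j(G)$, the number of factors of codimension exactly $j$ in a chain of submodules of $M$ is bounded. In particular the cokernel of an injective endomorphism of $M$ lies in $\mathfrak M^{j+1}(G)$.

Faithfully flat base change from a closed subgroup $V\subseteq G$ gives:

(D3) $j(\mathbb Z_p[[G/V]])=\dim V$ and $j(\mathbb F_p[[G/V]])=\dim V+1$.

If $G$ is pro-$p$ and torsion-free then $\Lambda(G)$ is a noetherian local domain of finite global dimension (cf. [SV1] §4). Besides localization, dévissage and compatibility with filtered unions ([Qui]), we use the following two results.

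*The vanishing theorem* ([SV1] Prop. 3.2, Prop. 3.4 and §4). Let $H\subseteq G$ be closed and normal with $G/H\cong\mathbb Z_p$, and let $\mathfrak M_H$ be the category of $\Lambda(G)$-modules finitely generated over $\Lambda(H)$. Then $K_n(\mathfrak M^{j+1}(G)\cap\mathfrak M_H)\to K_n^{(j)}(G)$ is zero for all $n,j\ge0$.

*The integral logarithm* of Oliver and Taylor ([Oli] Thm. 6.2). Let $\Delta$ be a finite $p$-group and $u\in1+\operatorname{Jac}(\mathbb Z_p[\Delta])$, and write $\log u=\sum_g l(g)g\in\mathbb Q_p[\Delta]$. Then the image of $\sum_g l(g)(g-p^{-1}g^p)$ in the $\mathbb Q_p$-vector space on the conjugacy classes of $\Delta$ has coefficients in $\mathbb Z_p$.

## 1. Vanishing in large codimension

Let $N\subseteq G$ be the preimage of the torsion subgroup of $G^{ab}$. Then $G/N$ is a free $\mathbb Z_p$-module and $\dim N=c$. We call a $\Lambda(G)$-module *small* if it is zero or lies in $\mathfrak M_H$ for some $H$ with $G/H\cong\mathbb Z_p$. Fix an open normal pro-$p$ subgroup $G_1\subseteq G$ and put
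$$Z:=G_1/(G_1\cap N),\qquad \Omega:=\mathbb F_p[[Z]],\qquad \overline M:=\Omega\otimes_{\Lambda(G_1)}M .$$
The generic choice of $H$ in the next lemma is a device from commutative Iwasawa theory (cf. [Gre]).

**Lemma 1.1:** *A module $M$ is small if and only if $\overline M$ is a torsion $\Omega$-module. The small modules form a Serre subcategory $\mathfrak S$.*

Proof: If $Z=1$ this is Nakayama's lemma, so let $Z\ne1$. The groups $H\cap G_1$ are the preimages of the kernels of the surjections $\chi:Z\to\mathbb Z_p$. By the topological Nakayama lemma, $M$ lies in $\mathfrak M_H$ if and only if $\mathbb F_p[[\mathbb Z_p]]\otimes_{\Omega,\chi}\overline M$ is finite. If $\overline M$ is not torsion, then it has full support and this fails for every $\chi$.

If $\overline M$ is killed by $0\ne\varphi\in\Omega$, it suffices to find $\chi$ with $\chi(\varphi)\ne0$. This is trivial if $Z$ has rank one. Otherwise the rank one direct summands $h^{\mathbb Z_p}$ of $Z$ give infinitely many distinct height one primes $(h-1)$ of $\Omega$. One of them does not contain $\varphi$, and we conclude by induction on the rank.

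The criterion shows that the direct sum of two small modules is small. So for $Z\neq1$ any two small modules lie in a common $\mathfrak M_H$, which gives the second assertion.

**Lemma 1.2:** *If $M$ is not small then, as a $\Lambda(G_1)$-module, it surjects onto a nonzero ideal of $\Omega$. In particular $j(M)\le c+1$.*

Proof: By Lemma 1.1 there is a nonzero map $\overline M\to\Omega$. Its image contains a copy of $\Omega$, which has codimension $c+1$ by (D3).

**Proposition 1.3:** *i. The map $K_n(\mathfrak M^{j+1}(G)\cap\mathfrak S)\to K_n^{(j)}(G)$ is zero for all $n,j\geq 0$;*

*ii. $\iota_n^j=0$ for all $n\ge0$ and $j>c$;*

*iii. if $G$ is pro-$p$ then $\iota_n^c=0$ for $n\le2$.*

Proof: i. The category $\mathfrak M^{j+1}(G)\cap\mathfrak S$ is the filtered union of the Serre subcategories generated by single objects. Each of these is zero or lies in some $\mathfrak M_H$, so the vanishing theorem applies.

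ii. For $j>c$ we have $\mathfrak M^{j+1}(G)\subseteq\mathfrak S$ by Lemma 1.2.

iii. Take $G_1=G$. Let $F$ be the field of fractions of $\Omega$, and let $\mathfrak Q$ be the quotient of $\mathfrak M^{c+1}(G)$ by its small objects. All proper quotients of $\Omega$ are small, and no nonzero submodule is. Hence $\Omega$ is a simple object of $\mathfrak Q$ with endomorphism ring $F$. By Lemma 1.2 and (D2), every object of $\mathfrak Q$ has finite length with all composition factors equal to $\Omega$. Dévissage gives $K_n(\mathfrak Q)=K_n(F)$.

By (D2) and (D3), all $\Lambda(Z)$-modules lie in $\mathfrak M^c(G)$, and the category $\mathfrak T$ of torsion $\Lambda(Z)$-modules lies in $\mathfrak M^{c+1}(G)$. Let $\mathfrak o$ be the localization of $\Lambda(Z)$ at $(p)$. It is a discrete valuation ring with residue field $F$. By Lemma 1.1 the functor $\mathfrak T\to\mathfrak Q$ factors through the $\mathfrak o$-modules of finite length. Therefore the composite
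$$K_{n+1}(\operatorname{Frac}\mathfrak o)\overset{\partial}{\longrightarrow}K_n(\mathfrak T)\longrightarrow K_n(\mathfrak Q)=K_n(F)$$
is the boundary map of $\mathfrak o$. For $n\le2$ it is surjective, since $K_n(F)$ is generated by symbols $\{\bar u_1,\dots,\bar u_n\}$ and these are, up to sign, the boundaries of $\{p,u_1,\dots,u_n\}$.

Given $\xi\in K_n^{(c+1)}(G)$ we thus find $\eta$ such that $\xi-\partial\eta$ vanishes in $K_n(\mathfrak Q)$. By localization and i., $\iota_n^c(\xi-\partial\eta)=0$. But $\partial\eta$ already vanishes in the $K$-group of all $\Lambda(Z)$-modules, and hence in $K_n^{(c)}(G)$.

*Remark 1.4:* i. The proof of iii. works in every degree in which the boundary map of $\mathfrak o$ is surjective. For abelian $G$ this reduction to a discrete valuation ring is that of [RS], following [GL].

ii. If $G$ is pro-$p$ with $c\le1$, then every pseudo-null module has zero class in $K_0^{(1)}(G)$. This covers $\mathbb Z_p\rtimes\mathbb Z_p$ and the Heisenberg groups.

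## 2. Optimality of the bound

**Proposition 2.1:** *Let $G$ be pro-$p$ and torsion-free. Suppose that $g\in G$ normalizes a closed subgroup $V\cong\mathbb Z_p^k$ and fixes no nontrivial element of it. Then $\iota_1^j\ne0$ for all $0\le j<k$.*

Proof: It suffices to show that $K_1^{(k)}(G)\to K_1^{(0)}(G)=K_1(\Lambda(G))$ is nonzero. The module $M:=\mathbb Z_p[[G/V]]$ has codimension $k$ and carries the automorphism $\psi(hV):=hgV$. Lift $\psi$ to an endomorphism of a finite free resolution $P_\bullet\to M$. For $\lambda\in p\mathbb Z_p$, the map $1-\lambda\psi$ is an automorphism of $M$ and of each $P_i$. The augmentation $K_1(\Lambda(G))\to\mathbb Z_p^\times$ sends the class of $(M,1-\lambda\psi)$ to
$$\prod_i\det\big(1-\lambda\psi\mid\mathbb Z_p\otimes_{\Lambda(G)}P_i\big)^{(-1)^i}.$$
The complex $\mathbb Z_p\otimes_{\Lambda(G)}P_\bullet$ has homology $H_i(V,\mathbb Z_p)=\bigwedge^iV$, on which $\psi$ acts as conjugation by $g^{-1}$. So the derivative at $\lambda=0$ of the above rational function is
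$$-\sum_i(-1)^i\operatorname{tr}\big(g^{-1}\mid{\textstyle\bigwedge^iV}\big)=-\det(1-g^{-1}\mid V)\ne0 .$$
Hence it takes a value different from $1$ on $p\mathbb Z_p$.

*Remark 2.2:* i. Let $G=\mathbb Z_p^c\rtimes\mathbb Z_p$, with a generator acting by $1+2p$. This group is uniform, and Prop. 1.3 and Prop. 2.1 show that $\iota_1^j=0$ *if and only if* $j\ge c$.

ii. Let $G$ be pro-$p$ and torsion-free with an open normal abelian subgroup $A$. If $A$ is central, then the commutator subgroup is finite by Schur's theorem, so $G$ is abelian. Otherwise some $g$ acts on $A$ nontrivially and with finite order, and Prop. 2.1 applies to $V=(g-1)A$. So for such $G$ the maps $\iota_n^j$ with $n\le2$ all vanish if and only if $G$ is abelian.

The bound cannot be lowered in degree zero either. If the Lie algebra of $G$ is semisimple then $c=d$, and we have the following.

**Proposition 2.3:** *If the Lie algebra of $G$ is semisimple and nonzero, then the class of the trivial module $\mathbb Z_p\in\mathfrak M^d(G)$ has infinite order in $K_0^{(d-1)}(G)$.*

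Proof: For a $\Lambda(G)[1/p]$-module $X$, let $t(X)$ be the supremum, over all finite chains of submodules, of the number of factors isomorphic to the trivial module $\mathbb Q_p$. By Schreier refinement $t$ is additive in short exact sequences, and $t(\mathbb Q_p)=1$. It suffices to show that $t(X)$ is finite for $X=M[1/p]$ with $M$ in $\mathfrak M^{d-1}(G)$.

By (D2) and additivity we may assume that any chain in $M$ has at most one factor of codimension $d-1$. A $p$-torsion-free module in $\mathfrak M^d(G)$ is finite modulo $p$ by (D1) and (D2), and hence is finitely generated over $\mathbb Z_p$. So any chain in $X$ has at most one infinite dimensional factor. The factors below it are subquotients of the largest finite dimensional submodule $X_0\subseteq X$. The factors above it come from a finite dimensional quotient of $X$. This quotient is a continuous representation of $G$, and so is semisimple by Weyl's theorem. We obtain $t(X)\le\dim X_0+\dim H_0(G,X)<\infty$.

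## 3. A norm equation

Let $\zeta$ be a primitive $p$-th root of unity, $\mathcal O:=\mathbb Z_p[\zeta]$ and $\pi:=\zeta-1$. We write $\Lambda_{\mathcal O}(H):=\mathcal O\otimes_{\mathbb Z_p}\Lambda(H)$. For an open abelian subgroup $B\subseteq H$ and $q\in\Lambda_{\mathcal O}(H)$, let $\operatorname{nr}_B(q)$ be the determinant of right multiplication by $q$ on the free left $\Lambda_{\mathcal O}(B)$-module $\Lambda_{\mathcal O}(H)$.

Let $L$ be the $\mathbb Z_p$-module, written multiplicatively, with generators $z_0,\dots,z_{p-1}$ and the relation $z_0\cdots z_{p-1}=1$. Let $\tau$ be the automorphism $z_i\mapsto z_{i+1}$, with indices modulo $p$. Thus $(L,\tau)\cong(\mathcal O,\zeta)$. Roots of elements and submodules of $L$ are taken in $L\otimes\mathbb Q_p$. Put
$$x:=z_0^{1/(p-1)},\qquad a:=x^p,\qquad s_i:=xz_i\quad(1\le i\le p-1),$$
and let $S\subseteq L$ be the submodule generated by the $s_i$. Since $s_1\cdots s_{p-1}=1$ we have $L=x^{\mathbb Z_p}\times S$. The submodule $L_0:=a^{\mathbb Z_p}\times S$ is the kernel of the map $L\to\mathbb Z/p$ sending every $z_i$ to $-1$, so it is $\tau$-stable.

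The element $e:=\sum_{i=0}^{p-1}\zeta^iz_i$ satisfies $\tau(e)=\zeta^{-1}e$ and
$$xe=a-a_0=:\ell,\qquad\text{where}\quad a_0:=-\sum_{i=1}^{p-1}\zeta^is_i .$$
Hence
$$U:=e^p=\ell^p/a$$
is a $\tau$-invariant element of $\Lambda_{\mathcal O}(L_0)$.

Let $L'$ be a second copy of $L$, with corresponding data $\tau',z_i',L_0',e',U'$. Let $\Gamma\cong\mathbb Z_p$ with $\Lambda(\Gamma)=\mathbb Z_p[[T]]$, and consider the group
$$\mathcal R:=1+pT\,\mathbb Z_p[[T]].$$
For $n\ge0$ we define the torsion-free group
$$H_n:=(L')^{1/p^n}\rtimes\big(x^{\mathbb Z_p}\times S^{1/p}\times\Gamma\big),$$
where $x$ acts through $\tau'$ and $S^{1/p}\times\Gamma$ acts trivially. It has the abelian subgroup of index $p$
$$B_n:=(L')^{1/p^n}\times a^{\mathbb Z_p}\times S^{1/p}\times\Gamma .$$

**Proposition 3.1:** *There is an $n\ge1$ such that for every $r\in\mathcal R$ there exists $q\in\Lambda_{\mathcal O}(H_n)$ with*
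$$\operatorname{nr}_{B_n}(q)=(-1)^{p-1}(U+rU').$$

The proof takes the rest of this section. Raising the first factor to the $p^n$-th power identifies $H_n$ with $H_0$ and turns $e'$ into
$$\varepsilon_n:=\sum_i\zeta^i(z_i')^{p^n}.$$
So we may work in one fixed ring, in which $\varepsilon_n$ tends to zero. Put
$$R_0:=\Lambda_{\mathcal O}(a^{\mathbb Z_p}\times S^{1/p}\times\Gamma),\qquad R:=\Lambda_{\mathcal O}(B_0)=R_0[[L']],$$
$$\mathcal B_0:=\bigoplus_{i=0}^{p-1}R_0x^i\ \subseteq\ \mathcal B:=\Lambda_{\mathcal O}(H_0)=\bigoplus_{i=0}^{p-1}Rx^i .$$
Let $\mathfrak m$ be the maximal ideal of $R_0$ and $I$ the kernel of the augmentation $R\to R_0$. Let $\sigma$ be conjugation by $x$ on $R$; it fixes $R_0$ and extends $\tau'$. The ring $C:=R^\sigma$ is central in $\mathcal B$. It is complete, noetherian and local, with maximal ideal $\mathfrak n$ say, and $R$ is finite over it. For $1\le j\le p$ put
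$$Y_j:=\{y\in I:\sigma(y)=\zeta^jy\},\qquad \operatorname{Tr}_j:=\sum_{i=0}^{p-1}\zeta^{-ij}\sigma^i,\qquad Y:=Y_1\oplus\dots\oplus Y_p .$$
Note that $\varepsilon_n\in Y_{p-1}$.

**Lemma 3.2:** $\operatorname{Tr}_j(I)=Y_j$.

Proof: The inclusion $\subseteq$ is clear. The ideal $I$ is the projective limit of the augmentation ideals $I_k$ of $R_0[L'/(L')^{p^k}]$. The elements $b-1$, for $1\neq b\in L'/(L')^{p^k}$, form an $R_0$-basis of $I_k$ which is permuted by $\sigma$. Write $I_k=I_k^{\rm free}\oplus I_k^{\rm fix}$ according to the free orbits and the fixed points.

Every $\zeta^j$-eigenvector in $I_k^{\rm free}$ lies in the image of $\operatorname{Tr}_j$. Since $\pi$ divides $p$, a fixed point $b$ becomes trivial in $L'/(L')^{p^{k-1}}$, so $I_k^{\rm fix}$ maps to zero in $I_{k-1}$. Hence the image of $Y_j$ in $I_{k-1}$ lies in $\operatorname{Tr}_j(I_{k-1})$ for every $k$. The assertion follows by compactness.

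Define a homomorphism of $C$-algebras $\rho:\mathcal B\to M_p(R)$ by $x^i\mu=\sum_k\rho(\mu)_{ik}x^k$ for $0\le i,k<p$. Then $\operatorname{nr}:=\operatorname{nr}_{B_0}=\det\circ\rho$. With $D:=\operatorname{diag}(\zeta^{-i})_{0\le i<p}$ we have
$$\rho(\varepsilon_n)=\varepsilon_nD,\qquad D\rho(x)=\zeta\rho(x)D,\qquad \sigma(\rho(\mu))=\rho(x)\rho(\mu)\rho(x)^{-1}.\tag{1}$$
We define $E=(E_1,\dots,E_p):\mathcal B\to R^{\oplus p}$ by
$$\det\big(1+tD\rho(\mu)\big)=1+\sum_{j=1}^pE_j(\mu)t^j .$$
Since $\ell\in R_0$, the first formula in (1) gives
$$\operatorname{nr}(\ell+\varepsilon_n\mu)=\ell^p+\sum_{j=1}^p\ell^{p-j}\varepsilon_n^jE_j(\mu).\tag{2}$$
By the other two, $\sigma(D\rho(\mu))$ is conjugate to $\zeta D\rho(\mu)$, so that
$$\sigma(E_j(\mu))=\zeta^jE_j(\mu).\tag{3}$$
For $\mu\in\mathcal B_0$ all $E_j(\mu)$ lie in $R_0$, and (3) forces
$$E_1(\mu)=\dots=E_{p-1}(\mu)=0\qquad\text{for }\mu\in\mathcal B_0 .\tag{4}$$
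Finally $\det D=(-1)^{p-1}$ and $\operatorname{nr}(x)=(-1)^{p-1}a$, whence $E_p(xv)=a\operatorname{nr}(v)$ for all $v\in\mathcal B$.

**Lemma 3.3:** *For any $r\in\mathcal R$ there are $\mu_0\in x+\mathfrak m\mathcal B_0$ and $h\in R_0$ such that $E_p(\mu_0)=ra+\ell h$.*

Proof: The element $w:=-\sum_{i=1}^{p-1}s_i^{1/p}$ is a unit in $R_0$, and $w^p\equiv a_0\bmod\pi$. So $\kappa:=a_0w^{-p}-1$ lies in $\pi R_0$. With $\xi:=x/w$ we have
$$\mathcal B_0/\ell\mathcal B_0=(R_0/\ell R_0)[\xi]/(\xi^p-1-\kappa).$$
Put $\nu:=1+\xi+\dots+\xi^{p-1}$. For $b\in R_0$ the identity $(\xi-1)(1+b\nu)=\xi-(1-b\kappa)$ holds in this ring. Taking norms, at first with $b$ and $\kappa$ as indeterminates, we obtain
$$\operatorname{nr}(1+b\nu)\equiv1+\sum_{i=1}^p\binom pi(-\kappa)^{i-1}b^i\pmod\ell .$$
Since $\kappa^{p-1}\in pR_0$, the right hand side has the form $1+p(b+b^2P(b))$ with a polynomial $P$ over $R_0$. By Hensel's lemma there is a $b\in\mathfrak m$ with $b+b^2P(b)=(r-1)/p$. We take $\mu_0:=x(1+b\nu)$.

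**Lemma 3.4:** *For any $\mu_0\in x+\mathfrak m\mathcal B_0$ we have $E(\mu_0+I\mathcal B)\supseteq E(\mu_0)+\mathfrak nY$.*

Proof: For $\delta\in I\mathcal B$ the entries of $\rho(\delta)$ lie in $I$. So by (3), $E(\mu_0+\delta)-E(\mu_0)\in Y$. Let $E'(\delta)$ be the part of this difference which is linear in $\delta$. We first show that $E'(I\mathcal B)=Y$.

Put $X:=D\rho(\mu_0)$. By (4) we have $\det(1+tX)\equiv1\bmod t^p$. The usual formula for the derivative of a determinant therefore gives
$$E_j'(\delta)=(-1)^{j-1}\operatorname{tr}\big(X^{j-1}D\rho(\delta)\big)\qquad(1\le j\le p).$$
Let $\alpha$ be the $R_0$-automorphism of $\mathcal B_0$ with $\alpha(x)=\zeta^{-1}x$. By (1), $\rho(\beta)D=D\rho(\alpha(\beta))$ for $\beta\in\mathcal B_0$. Hence $X^{j-1}D=D^j\rho(\beta_j)$, where $\beta_j:=\prod_{i=1}^{j-1}\alpha^i(\mu_0)$. Writing $[\mu]_0\in R$ for the coefficient of $x^0$ in $\mu\in\mathcal B$, we get
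$$E_j'(\delta)=(-1)^{j-1}\operatorname{Tr}_j\big([\beta_j\delta]_0\big).$$
The map $I\mathcal B\to I^{\oplus p}$, $\delta\mapsto([x^{j-1}\delta]_0)_j$, is bijective. Since $\beta_j\equiv x^{j-1}\bmod\mathfrak m\mathcal B_0$, the $\beta_j$ form another $R_0$-basis of $\mathcal B_0$. So $\delta\mapsto([\beta_j\delta]_0)_j$ is bijective as well. Now Lemma 3.2 gives $E'(I\mathcal B)=Y$.

Choose generators $\delta_1,\dots,\delta_k$ of the $C$-module $I\mathcal B$. Then the $y_i:=E'(\delta_i)$ generate $Y$. The expression $E(\mu_0+\sum_i b_i\delta_i)-E(\mu_0)$ is a polynomial in $b=(b_i)\in C^{\oplus k}$ with coefficients in $R^{\oplus p}$ and values in $Y$. The group $R^{\oplus p}/Y$ has no $\mathbb Z$-torsion, so interpolation at integer points shows that the coefficients lie in $Y$. Expressing them through the $y_i$ we obtain
$$E\Big(\mu_0+\sum_ib_i\delta_i\Big)-E(\mu_0)=\sum_i\big(b_i+P_i(b)\big)y_i ,$$
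where the $P_i$ are polynomials over $C$ without terms of degree $\le1$. Since $C$ is complete, $b\mapsto(b_i+P_i(b))_i$ is a bijection of $\mathfrak n^{\oplus k}$. This proves the lemma.

Proof of Prop. 3.1: The submodule $\mathfrak nY_{p-1}$ is closed and of finite index in $Y_{p-1}$, hence open. So we may fix $n\ge1$ with $\varepsilon_n\in\mathfrak nY_{p-1}$. Given $r$, choose $\mu_0$ and $h$ as in Lemma 3.3. By (4) and Lemma 3.4 there is a $\mu\in\mathcal B$ with
$$E_j(\mu)=0\quad(j\le p-2),\qquad E_{p-1}(\mu)=-h\varepsilon_n,\qquad E_p(\mu)=ra+\ell h .$$
Then (2) becomes
$$\operatorname{nr}(\ell+\varepsilon_n\mu)=\ell^p-\ell h\varepsilon_n^p+\varepsilon_n^p(ra+\ell h)=a(U+r\varepsilon_n^p).$$
Under our identification $\varepsilon_n^p$ is $U'$. So $q:=x^{-1}(\ell+\varepsilon_n\mu)$ has the required norm.

## 4. Pseudo-null modules with nonzero class

We fix $n$ as in Prop. 3.1 and consider the pro-$p$ group
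$$\Pi:=\Gamma\times\big(L^{1/p^n}\rtimes\langle\tau\rangle\big)\times\big((L')^{1/p^n}\rtimes\langle\tau'\rangle\big).$$
The inclusion of $B_n$ together with $x\mapsto x\tau'$ embeds $H_n$ into $\Pi$. Let $B\subseteq H$ be the images of $B_n\subseteq H_n$, and let $B'\subseteq H'$ be obtained from them by interchanging the last two factors of $\Pi$. The group
$$A_0:=\Gamma\times L_0\times L_0'$$
is open and normal in $\Pi$ and lies in $B\cap B'$. The elements $U,U'\in\Lambda_{\mathcal O}(A_0)$ are invariant under $\Pi$. Put $\Phi:=\Pi/A_0$ and $m:=|\Phi|$.

The group $\Pi$ has torsion. We remove it, without disturbing $H$ and $H'$, by a relative form of the classical construction of flat manifolds with given holonomy (cf. [AK]).

**Lemma 4.1:** *There are a torsion-free pro-$p$ group $G$, a surjection $G\to\Pi$, and a faithful $\mathbb Z_p[\Phi]$-lattice $P$ such that:*

*i. the preimage of $A_0$ in $G$ is an abelian group $A=A_0\times P$, on which $G/A=\Phi$ acts componentwise;*

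*ii. the inclusions of $H$ and $H'$ into $\Pi$ lift to embeddings into $G$, both of which restrict to the inclusion $A_0\subseteq A$.*

Proof: Put $F:=H/A_0$ and $F':=H'/A_0$. Let $\mathcal C$ be the set of subgroups of order $p$ in $\Phi$ having no conjugate in $F$ or in $F'$, and put
$$P:=\mathbb Z_p[\Phi]\oplus\bigoplus_{\Delta\in\mathcal C}\mathbb Z_p[\Phi/\Delta].$$
The Shapiro isomorphism $H^2(\Phi,\mathbb Z_p[\Phi/\Delta])\cong H^2(\Delta,\mathbb Z_p)\cong\mathbb Z/p$ factors through the restriction to $\Delta$. So there is an extension
$$1\longrightarrow P\longrightarrow W\longrightarrow\Phi\longrightarrow1$$
which splits over no $\Delta\in\mathcal C$. The groups $F$ and $F'$ act freely on each $\Phi/\Delta$. Hence $P$ is free over $\mathbb Z_p[F]$ and over $\mathbb Z_p[F']$, and the extension splits over $F$ and over $F'$. The fibre product $G:=\Pi\times_\Phi W$ satisfies i., and the two splittings give ii.

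Suppose that $(g,w)\in G$ has order $p$. Since $A$ is torsion-free, its image generates a subgroup $\Delta\subseteq\Phi$ of order $p$. The element $w$ splits $W$ over $\Delta$, so $\Delta\notin\mathcal C$. Then $g$ is an element of order $p$ which is conjugate into $H$ or $H'$. This is impossible, as these groups are torsion-free.

From now on $G$ denotes this group, and we view $H$ and $H'$ as subgroups of it. It is a virtually abelian $p$-adic Lie group. The subgroup $\Gamma\subseteq A_0$ is central in $G$, and $G$ also surjects onto $\Gamma$.

**Lemma 4.2:** *If $r\in\mathcal R$ satisfies $r^{(p-1)m/p}=\operatorname{nr}_A(u)$ for some $u\in\Lambda(G)^\times$, then $r\equiv1\bmod p^2$.*

Proof: The residue class of $\operatorname{nr}_A(u)$ in $\mathbb F_p$ is the $m$-th power of that of $u$. Hence $u\in1+\operatorname{Jac}(\Lambda(G))$. For $k\ge0$ let $\Gamma_k\subseteq A_k$ be the images of $\Gamma\subseteq A$ in $G_k:=G/A^{p^{k}}$. Write $\sum_gl_k(g)g\in\mathbb Q_p[G_k]$ for the logarithm of the image of $u$.

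The logarithm of a determinant is the trace of the logarithm. So in $\mathbb Q_p[A_k]$ we have
$$\frac{(p-1)m}{p}\log r=\sum_{g\in A_k}l_k(g)\sum_{t\in G/A}tgt^{-1}.$$
For $z\in\Gamma_k$, which is central, the coefficient of $z$ on the right is $m\,l_k(z)$. Thus $\sum_{z\in\Gamma_k}l_k(z)z$ is the image of
$$\lambda:=\frac{p-1}{p}\log r\in\Lambda(\Gamma).$$
In particular $l_k(z)\in\mathbb Z_p$ for all $k$ and all $z\in\Gamma$.

Let $z\in\Gamma$. We claim that $g\in G$ satisfies $g^p\in z^pA^{p^{k+1}}$ if and only if $g\in zA^{p^k}$. One direction is clear. For the other, put $y:=gz^{-1}$ and write $y^p=b^p$ with $b\in A^{p^k}$. Then $y$ commutes with $b^p$, and hence with $b$, because $A$ is normal, abelian and torsion-free. So $(yb^{-1})^p=1$, and $y=b$ because $G$ is torsion-free.

Now apply the theorem on the integral logarithm to the conjugacy class $\{z^p\}$ of $G_{k+1}$. By the claim it says that
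$$l_{k+1}(z^p)-\frac1p\sum_{g\in G_{k+1},\ g^p=z^p}l_{k+1}(g)=l_{k+1}(z^p)-\frac1p\,l_k(z)$$
lies in $\mathbb Z_p$. Hence $l_k(z)\in p\mathbb Z_p$ for all $k$ and $z$, that is, $\lambda\equiv0\bmod p$.

Write $r=1+p\theta$ with $\theta\in T\mathbb Z_p[[T]]$. Modulo $p$ we have $\lambda\equiv-\theta$ if $p$ is odd, and $\lambda\equiv\theta(1-\theta)$ if $p=2$. In both cases $\theta\equiv0\bmod p$.

**Proposition 4.3:** *For the torsion-free pro-$p$ group $G$ of Lemma 4.1, the image of*
$$\iota_0^1:K_0^{(2)}(G)\longrightarrow K_0^{(1)}(G)$$
*is uncountable. In particular there is a pseudo-null $\Lambda(G)$-module whose class in the Grothendieck group of torsion $\Lambda(G)$-modules is nonzero.*

Proof: Let $r\in\mathcal R$ and put $f:=(-1)^{p-1}(U+rU')$. This is a nonzero $G$-invariant element in the maximal ideal of $\Lambda_{\mathcal O}(A_0)$. We apply Prop. 3.1 to $H$ with $r$ and to $H'$ with $r^{-1}$. This gives $q\in\Lambda_{\mathcal O}(H)$ and $q'\in\Lambda_{\mathcal O}(H')$ with
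$$\operatorname{nr}_B(q)=f,\qquad \operatorname{nr}_{B'}(q')=(-1)^{p-1}(U'+r^{-1}U)=r^{-1}f .$$
We consider the $\Lambda(G)$-modules
$$M_r:=\Lambda_{\mathcal O}(G)/\Lambda_{\mathcal O}(G)q,\qquad M_r':=\Lambda_{\mathcal O}(G)/\Lambda_{\mathcal O}(G)q'$$
and proceed in three steps.

*Step 1: The determinants over $\Lambda(A)$.* Since $f\in\Lambda_{\mathcal O}(A_0)$, transitivity of determinants gives $\operatorname{nr}_{A_0}(q)=f^{[B:A_0]}$. We have $A\cap H=A_0$, so that
$$\Lambda_{\mathcal O}(AH)=\Lambda_{\mathcal O}(A)\otimes_{\Lambda_{\mathcal O}(A_0)}\Lambda_{\mathcal O}(H),\qquad \Lambda_{\mathcal O}(G)=\bigoplus_{t\in G/AH}t\,\Lambda_{\mathcal O}(AH).$$
On the summand belonging to $t$, right multiplication by $q$ has determinant $tf^{[B:A_0]}t^{-1}=f^{[B:A_0]}$ over $\Lambda_{\mathcal O}(A)$. As $[B:A_0][G:AH]=m/p$, we get $\operatorname{nr}_A(q)=f^{m/p}$. In the same way $\operatorname{nr}_A(q')=(r^{-1}f)^{m/p}$.

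Let $\varphi\in\Lambda(A_0)$ be the norm of $f$ from $\Lambda_{\mathcal O}(A_0)$. It is central in $\Lambda(G)$. The determinants over $\Lambda(A)$ of right multiplication by $q$ and $q'$ on $\Lambda_{\mathcal O}(G)$ are, respectively,
$$\varphi^{m/p}\qquad\text{and}\qquad r^{-(p-1)m/p}\varphi^{m/p}.\tag{5}$$
In particular $M_r$ and $M_r'$ belong to the category $\mathfrak C\subseteq\mathfrak M^1(G)$ of modules killed by a power of $\varphi$.

*Step 2: The class $[M_r]-[M_r']$ lies in the image of $\iota_0^1$.* Let $\Sigma$ be the central multiplicative set of those $\Phi$-invariant elements of the factorial ring $\Lambda(A)$ which are prime to $\varphi$. The $\Sigma$-torsion objects of $\mathfrak C$ are killed by two coprime elements of $\Lambda(A)$, and so are pseudo-null. By the localization sequence it suffices to show that the $\Sigma^{-1}\Lambda(G)$-modules $\Sigma^{-1}M_r$ and $\Sigma^{-1}M_r'$ have finite length and the same composition factors.

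Any element of $\Lambda(A)$ prime to $\varphi$ divides an element of $\Sigma$, namely the product of its $\Phi$-conjugates. So $\Sigma^{-1}\Lambda(A)$ is a semilocal principal ideal domain, whose maximal ideals correspond to the height one primes $\mathfrak p$ of $\Lambda(A)$ containing $\varphi$. Hence our two modules have finite length. Their composition factors are modules over the crossed product
$$\Big(\prod_{\mathfrak p}k(\mathfrak p)\Big)*\Phi ,$$
where $k(\mathfrak p)$ is the residue field at $\mathfrak p$.

Since $\varphi\in\Lambda(A_0)$, each $\mathfrak p$ is generated by a prime $\mathfrak p_0$ of $\Lambda(A_0)$, and $\Lambda(A)/\mathfrak p=(\Lambda(A_0)/\mathfrak p_0)[[P]]$. Thus $P$ embeds into $k(\mathfrak p)^\times$. As $P$ is faithful, the stabilizer $\Phi_{\mathfrak p}$ acts faithfully on $k(\mathfrak p)$, so $k(\mathfrak p)*\Phi_{\mathfrak p}$ is a central simple algebra. The above crossed product is a product of matrix rings over these algebras, with one factor for each $\Phi$-orbit of primes. It therefore has exactly one simple module for each orbit.

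Consequently the composition factors of our two modules are determined by their lengths over the discrete valuation rings $\Lambda(A)_{\mathfrak p}$. These lengths are the valuations of the two determinants in (5). They agree because $r$ is a unit.

*Step 3: The classes are distinct for distinct $r$ modulo $p^2$.* Let $Q(A)$ be the field of fractions of $\Lambda(A)$. Then $Q(G)=Q(A)\otimes_{\Lambda(A)}\Lambda(G)$ is the skew field of fractions of $\Lambda(G)$. Since $\Lambda(G)$ is regular and local, $K_0(\Lambda(G))=\mathbb Z$ and $\Lambda(G)^\times$ surjects onto $K_1(\Lambda(G))$. The localization sequence therefore identifies $K_0^{(1)}(G)$ with the cokernel of $\Lambda(G)^\times\to K_1(Q(G))$. Under this identification, the cokernel of an injective endomorphism of a free module corresponds to the class of that endomorphism. Taking determinants over $Q(A)$ we obtain a homomorphism
$$K_0^{(1)}(G)\longrightarrow Q(A)^\times/\operatorname{nr}_A(\Lambda(G)^\times).$$
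By (5) it sends $[M_r]-[M_r']$ to the class of $r^{(p-1)m/p}$.

If $r_1,r_2\in\mathcal R$ give the same element of $K_0^{(1)}(G)$, then Lemma 4.2 applied to $r_1/r_2$ shows that $r_1\equiv r_2\bmod p^2$. The residue classes of $\mathcal R$ modulo $p^2$ correspond to the elements of the uncountable set $T\,\mathbb F_p[[T]]$. Together with Step 2 this proves the proposition.

*Remark 4.4:* Since $G$ surjects onto $\Gamma$, the ring $\Lambda(G)$ is a skew power series ring of the kind considered in [SV1] §4. Both it and its coefficient ring are regular local domains. So the finite generation hypothesis in the concluding statement of that section, on pseudo-null modules, cannot be dropped for any prime $p$, even in the regular local case.
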